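\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde O}
\newcommand{\hp}{\hat\pi}
\newcommand{\hP}{\hat\Pi}
\newcommand{\cB}{\mathcal B}

\title{A sharp small-sample correction for the bridge test of calibration of predicted risks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bridge test of Sadatsafavi and Petkau assesses moderate calibration of a risk prediction model without grouping or smoothing. Its p-value rests on a limit theorem, it is conservative in simulations, and the form of a small-sample correction was left open. We replace the limit theorem by an expansion that holds uniformly over all vectors of predicted risks, including those with ties or arbitrarily rare events. With $T$ the total variance of the responses, the leading error is an explicit term of order $T^{-1/2}$ and the remainder is $O(T^{-3/4})$. The test is therefore strictly conservative at each level once $T$ passes a threshold that does not depend on the risks. Adding $\kappa/\sqrt T$ to the bridge statistic, where $\kappa\in[1/6,1/4]$ is a weighted mean of overshoot constants, together with a variance adjustment, reduces the error to $O(T^{-3/4})$. The exponent $3/4$ in the expansion is optimal: at every level, changing 24 predicted risks can change the size by a multiple of $T^{-3/4}$. No approximation that is insensitive to individual predictions can thus attain the error $O(1/T)$ familiar from the Kolmogorov--Smirnov test.
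\end{abstract}

\section{Introduction}

A risk prediction model is moderately calibrated if, among individuals given a predicted risk $z$, the event occurs with probability $z$ \cite{VC}. Tygert \cite{Tygert} and Arrieta-Ibarra et al.\ \cite{AI} examined this property through partial sums of prediction errors, which avoids the choice of bins or bandwidths. Sadatsafavi and Petkau \cite{SP} showed that these sums converge to Brownian motion when time is measured by accumulated variance. The terminal value and the maximum of the bridged path are then asymptotically independent, with normal and Kolmogorov limits. Their `bridge' test combines the two by Fisher's method. It has since been extended to individualized treatment effects \cite{ITE}.

The limit theorem does not say how accurate the p-value is. The simulations in \cite{SP} show a conservative test in small samples, and the authors remark that it is unclear how corrections for the Kolmogorov--Smirnov test should be adapted. For that test, adding $1/(6\sqrt n)$ to the statistic leaves an error of order $1/n$ (see \cite{Vrbik}).

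General theory gives part of the answer. Strong approximation \cite{Sakh} bounds the error by $O(T^{-1/2}\log T)$, where $T$ is the total variance, but gives neither its sign nor a correction. For identically distributed steps, Nagaev \cite{Nagaev} obtained the rate $n^{-1/2}$ in boundary problems. Siegmund \cite{Siegmund} and Siegmund and Yuh \cite{SY} expressed the next term through the mean overshoot of the boundary. Keener \cite{Keener} treated curved boundaries under Cram\'er's condition, and Denisov, Tarasov and Wachtel \cite{DTW} gave remainder bounds for walks conditioned to stay positive. If all predicted risks are equal, the bridge statistic given the number of events is a multiple of the two-sample Smirnov statistic. Hodges \cite{Hodges} documented the erratic dependence of its distribution on the sample sizes, and Borovkov \cite{Borovkov} derived expansions. These expansions do not cover the calibration problem, where each step has its own lattice distribution, possibly with a tiny variance, and the boundary depends on the terminal value.

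In this work we find the correction, bound the remaining error with no condition on the predicted risks, and show that the order of the bound is exact. Section 2 states the results and Section 3 gives their numerical scale. Sections 4 and 5 discuss uses and limitations. The proofs are in Appendices A--D.

\section{Methods}

\subsection{Notation and context}

Let $0<\pi_1\le\dots\le\pi_n<1$ be fixed predicted risks. Ties are allowed, and are ordered without reference to the outcomes. Under the null hypothesis, which we assume throughout, the responses $Y_i$ are independent Bernoulli$(\pi_i)$ variables. Put
\[
v_i=\pi_i(1-\pi_i),\quad T=\sum_{i=1}^n v_i,\quad t_i=\frac1T\sum_{j\le i}v_j,\quad
S_i=\frac1{\sqrt T}\sum_{j\le i}(Y_j-\pi_j),\quad B^*=\max_i|S_i-t_iS_n|.
\]
Let $G(a)=\sum_{k\in\mathbb Z}(-1)^ke^{-2k^2a^2}$ be the Kolmogorov distribution function, with $G(a)=0$ for $a\le0$. The component p-values are $p_A=2\Phi(-|S_n|)$ and $p_B=1-G(B^*)$. Fisher's unified p-value is $p_F=p_Ap_B\{1-\log(p_Ap_B)\}$.

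For $\alpha\in(0,1)$, let $k_\alpha\in(0,1)$ solve $k(1-\log k)=\alpha$. Then $p_F\le\alpha$ exactly when $B^*\ge a_\alpha(S_n)$, where
\[
1-G(a_\alpha(s))=\min\Big\{1,\frac{k_\alpha}{2\Phi(-|s|)}\Big\},\qquad a_\alpha(s)\ge0 .
\]
We write $\pi(t)=\pi_i$ for $t\in(t_{i-1},t_i]$ and $\gamma=T^{-1}\sum_i v_i(1-2\pi_i)$. The $N(0,W)$ density is $\phi_W$, and $\phi=\phi_1$. Unless stated otherwise, $C$, $\delta$ and the constants in $O(\cdot)$ are positive and absolute.

\subsection{The overshoot constant of a predicted risk}

Consider the random walk started at zero with independent steps $\mathrm{Bernoulli}(p)-p$. Let $-H_p$ be its first negative value, and define
\begin{equation}\label{c}
c(p)=\frac{1-2p}{6}+\frac{\E H_p^2}{2\,\E H_p}.
\end{equation}
This is the average of Siegmund's overshoot constants for the upward and downward directions.

\begin{proposition}\label{pc}
We have $c(p)=c(1-p)$ and $|c(p)-c(p')|\le C|p-p'|^{1/2}$. For $p\le1/2$,
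\[
\frac16\le\frac{1+p}6-\frac{(1-\sqrt{1-p})^2}{2}\le c(p)\le\frac{1+p}6\le\frac14,
\]
and $c(p)=(1+p)/6$ when $1/p$ is an integer.
\end{proposition}

These constants have to be weighted according to where the path meets the boundary. The density of the time at which Brownian motion leaves $(-a,a)$ through $+a$ is
\[
f_a(t)=\sum_{k\ge0}(-1)^k\frac{(2k+1)a}{t}\,\phi_t((2k+1)a).
\]
Put $g(t,a)=4\sqrt{2\pi}\,f_a(t)f_a(1-t)$, which is positive for $0<t<1$. The one-sided passage densities $x\phi_t(x)/t$ add their levels $x$ under convolution, so termwise integration gives $\int_0^1g(t,a)\,dt=G'(a)$. Hence
\begin{equation}\label{kappa}
\kappa(a)=\frac1{G'(a)}\int_0^1c(\pi(t))\,g(t,a)\,dt
\end{equation}
is a weighted mean of the $c(\pi_i)$ and lies in $[1/6,1/4]$. We set $\kappa(0)=1/6$ and $g(t,0)=0$.

\subsection{An expansion of the null distribution}

The result of \cite{SP} is that $B^*$ has the limit law $G$, independently of $S_n$. Our main theorem gives the first departure from both statements. Let
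\[
\widetilde G(a\mid s)=G(a)+\frac{G'(a)}{\sqrt T}\Big\{\kappa(a)-\frac{\gamma sa}{2}\Big\}.
\]

\begin{theorem}\label{main}
For every $n$ and every vector of predicted risks,
\[
\E\,\sup_{a\ge0}\big|P(B^*\le a\mid S_n)-\widetilde G(a\mid S_n)\big|\le C\,T^{-3/4}.
\]
\end{theorem}

The term $\kappa$ accounts for the discreteness of the path. The term in $\gamma$ reflects the change in the variance of the responses when the number of events differs from its expectation.

\subsection{The size of the bridge test and its correction}

The theorem suggests the corrected statistic
\begin{equation}\label{corr}
\widetilde B=B^*+\frac1{\sqrt T}\Big\{\kappa(B^*)-\frac{\gamma S_nB^*}{2}\Big\}.
\end{equation}
Let $\tilde p_B=1-G(\widetilde B)$, and let $\tilde p_F$ be Fisher's combination of $p_A$ and $\tilde p_B$. Define
\[
M_\alpha=\int G'(a_\alpha(s))\phi(s)\,ds>0,\qquad
\Lambda_\alpha=\int \kappa(a_\alpha(s))\,G'(a_\alpha(s))\phi(s)\,ds\in\Big[\frac{M_\alpha}6,\frac{M_\alpha}4\Big].
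\]
Note that $M_\alpha$ depends on $\alpha$ alone.

\begin{corollary}\label{cor}
The following hold uniformly in $\alpha\in(0,1)$ and in the predicted risks.
\begin{enumerate}
\item[(a)] $P(p_F\le\alpha)=\alpha-\Lambda_\alpha T^{-1/2}+O(T^{-3/4})$. In particular, the size is strictly below $\alpha$ whenever $T\ge CM_\alpha^{-4}$.
\item[(b)] $P(p_F\le\alpha)\le\alpha+C(\log T)^C/T$ for $T\ge3$.
\item[(c)] $\E\sup_{0\le x\le1}|P(\tilde p_B\le x\mid S_n)-x|\le CT^{-3/4}$, and $P(\tilde p_F\le\alpha)=\alpha+O(T^{-3/4})$.
\end{enumerate}
\end{corollary}

Thus the error of the uncorrected test has exact order $T^{-1/2}$, whatever the predicted risks.

\subsection{Optimality of the remainder}

By analogy with the Kolmogorov--Smirnov test, one would hope for a remainder $O(1/T)$, perhaps after adding further terms. This is not possible.

\begin{theorem}\label{sharp}
For each $\alpha\in(0,1)$ there is $\delta_\alpha>0$ with the following property. For all large $n$ there are two vectors of $n$ predicted risks, with the same $T\sim n/4$ and differing only in their first twelve and last twelve entries, for which the values of $P(p_F\le\alpha)$ differ by at least $\delta_\alpha T^{-3/4}$.
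\end{theorem}

For the two vectors constructed, the values of $\Lambda_\alpha$ differ by $O(1/T)$. So the exponent $3/4$ cannot be increased in Corollary \ref{cor}(a), nor therefore in Theorem \ref{main}. More generally, suppose an approximation to the size changes by $o(T^{-3/4})$ when 24 risks are altered. Then its error cannot be uniformly $o(T^{-3/4})$.

\section{Numerical illustration}

A change of variables gives $M_\alpha=k_\alpha\int_0^{a_\alpha(0)}\{G'(a)/(1-G(a))\}^2da$, so $M_{0.05}\approx0.19$. To first order, the size of the nominal 5\% test therefore falls short of $0.05$ by between about $0.03/\sqrt T$ and $0.05/\sqrt T$. This is the direction seen in the simulations of \cite{SP}; we have not run new ones.

For computation, Proposition \ref{pc} shows that $(1+p)/6$ is within $0.0014$ of $c(p)$ for $p\le0.1$, and within $0.006$ for $p\le0.2$. As events become rare, $c(p)$ tends to the Kolmogorov--Smirnov constant $1/6$.

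\section{Discussion}

The correction \eqref{corr} uses only the predicted risks and the two statistics already computed. It needs no tuning or randomization, and it keeps the Kolmogorov reference distribution. The results also support the use of $T$ as the effective sample size in \cite{SP}, since no other feature of the risks enters the error bounds.

It is suggested in \cite{SP} that $B^*$ be used alone after the intercept of a model has been re-estimated. Our proof justifies this. Suppose the model is correct up to an unknown shift on the logit scale. Given the number of events, the responses are distributed as independent Bernoulli variables with the updated risks, conditioned on their sum. Proposition \ref{cond} below, with $s=0$, then shows that the conditional size is at most $\alpha+C(\log T)^C/T$. Here $B^*$ and $T\ge3$ are computed from the updated risks.

There are limitations. We have not evaluated $C$, so the results do not certify the level at a specified small $T$. The errors are absolute rather than relative, which matters for very small p-values. The risks in Theorem \ref{sharp} are specially constructed, and the remainder may be smaller for typical samples. Updates of more than the intercept are not covered.

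\section{Conclusion}

The conservativeness of the bridge test is, to first order, an overshoot effect, equivalent to a shift of between $1/(6\sqrt T)$ and $1/(4\sqrt T)$ in the statistic. Accounting for it gives the null distribution to within $O(T^{-3/4})$ for all predicted risks, and this order is exact.

\section*{Appendix A: The conditional distribution of the bridge statistic}

We may assume that $T$ exceeds a large absolute constant, since the upper bounds are otherwise trivial. Put $\ell=\log T$, and write $\tO(x)$ for $O(x\ell^C)$. A quantity is \emph{negligible} if it is $O(T^{-10})$.

\subsection*{Preliminary estimates}

Let $\zeta$ be a sum of independent centred Bernoulli variables, with variance $W$ and third cumulant $\Gamma$, so that $|\Gamma|\le W$. We use Bernstein's bound $P(|\zeta|\ge x)\le2e^{-\delta\min(x^2/W,x)}$, and the Berry--Esseen theorem with error $C(1+W)^{-1/2}$. For $W\ge1$, uniformly in real $z$,
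\begin{equation}\label{llt}
\E(1-|z-\zeta|)^+=\phi_W(z)-\tfrac16\Gamma\phi_W'''(z)+O(W^{-3/2}).
\end{equation}
On the lattice of $\zeta$ the left side is $P(\zeta=z)$. There \eqref{llt} follows by Fourier inversion, because $|\E e^{iu\zeta}|\le e^{-2W\sin^2(u/2)}$ and $\log\E e^{iu\zeta}=-Wu^2/2-i\Gamma u^3/6+O(Wu^4)$ for $|u|\le1$. Between lattice points the left side is linear, and interpolation costs $O(W^{-3/2})$.

For $y\ge0$, let $\mathcal E$ be the event that all partial sums of $\zeta$ are at least $-y$. Then
\begin{equation}\label{surv}
P(\mathcal E)\le C(1+y)(1+W)^{-1/2}.
\end{equation}
Indeed, as in \cite{DSW}, optional stopping and Harris's inequality give $y+1\ge\E[(y+\zeta)^+;\mathcal E]\ge P(\mathcal E)\E\zeta^+$. For $W\ge1$, the bound $\E\zeta^4\le4W^2$ gives $\E\zeta^+\ge\delta\sqrt W$.

Finally, $f_a(t)=a^{-2}f_1(t/a^2)$. The function $f_1(u)$ and its first few derivatives are $O(e^{-\delta(u+1/u)})$, by the defining series for small $u$ and by the eigenfunction series for large $u$. Hence
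\begin{equation}\label{gb}
g+|\partial_tg|+|\partial_ag|\le C\exp\Big\{-\delta\Big(\frac1{a^2}+\frac{a^2}{t(1-t)}\Big)\Big\}.
\end{equation}

\subsection*{An expansion that retains the lattice term}

Let $N=\sum_i Y_i$. Fix an integer $m$ such that $s=s_m=(m-\sum_i\pi_i)/\sqrt T$ satisfies $|s|\le\ell$. Put
\[
\hp_i=\pi_i+v_is/\sqrt T,\qquad \hP_i=\sum_{j\le i}\hp_j,\qquad D_i=\sum_{j\le i}(Y_j-\hp_j).
\]
The $\hp_i$ are monotone in $i$, and $\sqrt TB^*=\max_i|D_i|$ on $\{N=m\}$.

Define $q_i$ by $\operatorname{logit}q_i=\operatorname{logit}\pi_i+\vartheta$, with $\vartheta$ chosen so that $\sum_i q_i=m$. The law of the responses given $N=m$ is unchanged if each $\pi_i$ is replaced by $q_i$. Taylor expansion gives $\vartheta=s/\sqrt T+O(s^2/T)$ and
\begin{equation}\label{tilt}
|q_i-\hp_i|\le Cv_is^2/T,\qquad q_i(1-q_i)=v_i\{1+(1-2\pi_i)s/\sqrt T+O(s^2/T)\}.
\end{equation}

Take $Y_l\sim\mathrm{Bernoulli}(q_l)$ independently, and consider the backward walk $y+\sum_{l=j}^{i-1}(Y_l-\hp_l)$, $j=i-1,\dots,1$. Its \emph{undershoot} is the absolute value of its first negative term, or zero if there is none. Let $r_i(y)\in[0,1]$ be the expected undershoot. For a threshold $a$, put $A=a\sqrt T$ and
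\[
y_i=\{A+\hP_{i-1}\},\qquad \psi_i^+=q_i\,(1-\hp_i-y_i)^+\,\big(y_i+r_i(y_i)\big),
\]
where $\{\cdot\}$ is the fractional part. Define $\psi_i^-$ in the same way after replacing $Y,q,\hp$ by $1-Y,1-q,1-\hp$; the fractional part is then $\{A-\hP_{i-1}\}$. Note that $0\le\psi_i^\pm\le Cv_i$.

\begin{proposition}\label{cond}
Uniformly in $a>0$ and $|s|\le\ell$,
\[
P(B^*\le a\mid N=m)=G(a)-\frac{\gamma s}{2\sqrt T}\,aG'(a)+T^{-3/2}\sum_{i=1}^ng(t_i,a)(\psi_i^++\psi_i^-)+\tO(T^{-1}).
\]
\end{proposition}

\begin{proof}
For $a\le1/\ell$ or $a\ge\ell$, the explicit terms sum to $0$ or $1$ up to a negligible amount, by \eqref{gb}. As the left side is monotone in $a$, it suffices to treat $1/\ell\le a\le\ell$.

We work under the probabilities $q_i$. Let $Z_i=\sum_{j\le i}(Y_j-q_j)$ have variance $V_i$ and third cumulant $\Gamma_i$, and put $Q=V_n$ and $d_i=D_i-Z_i$. By \eqref{tilt},
\begin{equation}\label{Q}
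d_0=d_n=0,\quad |d_i-d_{i-1}|\le Cv_is^2/T,\quad Q=T+\gamma s\sqrt T+\tO(1),\quad V_i/Q=t_i+\tO(T^{-1/2}).
\end{equation}
Let $\tau$ be the first $i$ with $|D_i|>A$. We need $P(\tau>n,Z_n=0)/P(Z_n=0)$.

\emph{Step 1: reflection.} Combining reflection with the decomposition at the exit time is a standard device (compare \cite{DTW}). Put
\[
\Omega(x)=\sum_{k\in\mathbb Z}(-1)^k(1-|x-2kA|)^+,\qquad K(W,x)=\sum_{k\in\mathbb Z}(-1)^k\phi_W(x-2kA),\qquad f=f_A.
\]
On the integers in $[-A,A]$, $\Omega$ is the indicator of $0$. The function $K$ is even in $x$, is odd about $x=A$, and solves the heat equation. Also $K_x(W,A)=-2f(W)$, so $K_{xxx}(W,A)=-4f'(W)$. By scaling, $f^{(j)}=\tO(T^{-1-j})$ for $j=0,1,2$.

For $\zeta$ as above with $W\le Q$, for $\epsilon\in\{-1,1\}$ and for $|z|\le\ell^3$, we claim that
\begin{equation}\label{refl}
\E\,\Omega\big(\epsilon(A+z)\pm\zeta\big)=-2zf(W)\mp\tfrac23\epsilon\,\Gamma f'(W)+\tO(T^{-3/2}).
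\end{equation}
If $W\le T/\ell^5$, the expectation and the two explicit terms are negligible, by Bernstein's bound and the decay of $f_1$. Otherwise the images with $|k|>\ell^3$ are negligible, and \eqref{llt} gives
\[
\E\Omega(x\pm\zeta)=K(W,x)\pm\tfrac16\Gamma K_{xxx}(W,x)+\tO(T^{-3/2}).
\]
In this range $\partial_x^jK=\tO(T^{-(j+1)/2})$, so Taylor expansion at $x=\epsilon A$ proves \eqref{refl}. The same display at $x=0$ gives $\E\Omega(Z_n)=K(Q,0)+\tO(T^{-3/2})$.

\emph{Step 2: the forward walk.} Let $\epsilon$ be the sign of $D_\tau$ and let $R=|D_\tau|-A$. Since $Z_n=D_n$ is an integer,
\[
P(\tau>n,Z_n=0)=\E\Omega(Z_n)-\E[\Omega(Z_n);\tau\le n].
\]
Condition at $\tau$ and apply \eqref{refl} with $z=R-\epsilon d_\tau$. This gives
\begin{equation}\label{fwd}
P(\tau>n,Z_n=0)=K(Q,0)+2\E[Rf(Q-V_\tau);\tau\le n]-\E[\epsilon\,\Xi_\tau;\tau\le n]+\tO(T^{-3/2}),
\end{equation}
where $\Xi_i=2d_if(Q-V_i)-\frac23(\Gamma_n-\Gamma_i)f'(Q-V_i)$. We have $\Xi_n=0$ and $|\Xi_{i+1}-\Xi_i|=\tO(T^{-2})v_{i+1}$.

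\emph{Step 3: cancellation between the two boundaries.} Let $\mu_i=\E[\epsilon;\tau\le i]$. Let $\chi$ be the odd step function equal to $2k$ on $((2k-1)A,(2k+1)A)$. For a centred Gaussian $\zeta$ we have $\E\chi(\zeta)=0$ and $\E\chi(\epsilon A+\zeta)=\epsilon$. Only $\tO(1)$ jumps of $\chi$ are reached with non-negligible probability. So, for Bernoulli sums with $W\le Q$, the Berry--Esseen theorem gives
\[
\E\chi(\epsilon A+\tO(1)+\zeta)=\epsilon+\tO((1+W)^{-1/2}).
\]
Both $\E\chi(Z_i)$ and $P(A\le|Z_i|\le A+|d_i|)$ are $\tO(T^{-1/2})$. This follows from Bernstein's bound if $V_i\le T/\ell^5$, and from the Berry--Esseen theorem otherwise. On $\{\tau>i\}$, $\chi(Z_i)$ vanishes unless $A\le|Z_i|\le A+|d_i|$. Splitting $\E\chi(Z_i)$ according to whether $\tau\le i$, we obtain
\[
|\mu_i|\le\tO(T^{-1/2})+\tO(1)\,\E[(1+V_i-V_\tau)^{-1/2};\tau\le i].
\]
Hence $\sum_{i<n}v_{i+1}|\mu_i|=\tO(\sqrt T)$. Summation by parts now gives
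\[
\E[\epsilon\,\Xi_\tau;\tau\le n]=\sum_{i<n}\mu_i(\Xi_i-\Xi_{i+1})=\tO(T^{-3/2}).
\]

\emph{Step 4: the backward walk.} Fix $i<n$ and let $y=y_{i+1}$. We show that
\begin{equation}\label{bwd}
P(\tau>i,\ D_i=A-y)=2f(V_i)\big(y+r_{i+1}(y)\big)+\tO(T^{-3/2}).
\end{equation}
Put $\widetilde D_j=A-y-(D_i-D_j)$ for $j=i,\dots,0$. Then $\widetilde D_0$ is an integer. The event in \eqref{bwd} says that this backward path stays in $[-A,A]$ and ends at $0$. Its probability is therefore $\E\Omega(\widetilde D_0)-\E[\Omega(\widetilde D_0);\text{the path exits}]$.

Given $\widetilde D_j=A+x$ with $|x|\le1$, \eqref{refl} shows that the conditional mean of $\Omega(\widetilde D_0)$ is
\[
-2xf(V_j)+\Xi_j'+\tO(T^{-3/2}),\qquad \Xi_j'=2d_jf(V_j)+\tfrac23\Gamma_jf'(V_j).
\]
At an exit through $-A$ the conditional mean is $\tO(T^{-1})$. By optional stopping, the probability of exiting there first is $\tO(1/A)=\tO(T^{-1/2})$.

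Let $\sigma$ be the largest $j$ with $\widetilde D_j>A$, and let $R'=\widetilde D_\sigma-A$. Put $\sigma=R'=0$ if there is no such $j$. Since $f(0)=\Xi'_0=0$, the probability in \eqref{bwd} equals
\[
2yf(V_i)+2\E[R'f(V_\sigma)]+\E[\Xi_i'-\Xi_\sigma']+\tO(T^{-3/2}).
\]
Both $f(V_j)$ and $\Xi'_j$ are Lipschitz in $V_j$ with constant $\tO(T^{-2})$. By \eqref{surv}, with the drift absorbed into the starting point, $\E(V_i-V_\sigma)=\tO(\sqrt T)$. As $\E R'=r_{i+1}(y)$, this proves \eqref{bwd}.

\emph{Step 5: assembly.} An exit through $+A$ at time $i$ occurs exactly when $\tau>i-1$, $D_{i-1}=A-y_i$, $Y_i=1$ and $y_i<1-\hp_i$. In that case $R=1-\hp_i-y_i$. The lower boundary is symmetric. Since $\sum_i q_i(1-\hp_i)\le CT$, \eqref{fwd} and \eqref{bwd} give
\[
P(\tau>n,Z_n=0)=K(Q,0)+4\sum_if(V_{i-1})f(Q-V_i)(\psi_i^++\psi_i^-)+\tO(T^{-3/2}).
\]
Divide by $P(Z_n=0)=\phi_Q(0)+O(T^{-3/2})$. We have $K(Q,0)/\phi_Q(0)=G(A/\sqrt Q)$. By \eqref{Q}, $A/\sqrt Q=a\{1-\gamma s/(2\sqrt T)\}+\tO(T^{-1})$, and
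\[
4f(V_{i-1})f(Q-V_i)/\phi_Q(0)=T^{-3/2}g(t_i,a)+\tO(T^{-2}).
\]
The proposition follows.
\end{proof}

\section*{Appendix B: Overshoot constants and their stability}

Let $v=p(1-p)$. For $y\ge0$, let $U_p(y)$ be $y$ plus the expected undershoot of the walk from $y$ with steps $\xi=\mathrm{Bernoulli}(p)-p$. Put $U_p(y)=0$ for $y<0$. For $y\ge0$ we have $0\le U_p(y)-y\le p$ and $\E U_p(y+\xi)=U_p(y)$. By Wald's identity, $U_p(y)=\E H_p\cdot\mathcal U([0,y])$, where $\mathcal U$ is the renewal measure of $H_p$. So $U_p$ is nondecreasing. Define
\[
\Psi_p(y)=p(1-p-y)^+U_p(y),\qquad \rho(p)=\frac2v\int_0^1\Psi_p(y)\,dy .
\]

Let $H'$ be the first weak ascending ladder height of the walk. The duality lemma \cite{Feller} gives $\E H'^2=p\int\{(1-p-z)^+\}^2\,\mathcal U(dz)$, so $\int_0^1\Psi_p=\frac12\E H_p\,\E H'^2$. Comparing second and third order terms in the Wiener--Hopf factorization $1-\E e^{z\xi}=(1-\E e^{zH'})(1-\E e^{-zH_p})$ gives
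\[
\E H'\,\E H_p=\frac v2,\qquad \frac{\E H'^2}{2\E H'}-\frac{\E H_p^2}{2\E H_p}=\frac{1-2p}3 .
\]
Given $H'>0$, the law of $H'$ is that of $H_{1-p}$. Consequently
\begin{equation}\label{rho}
\rho(p)=\frac{\E H_{1-p}^2}{2\E H_{1-p}},\qquad c(p)=\frac{\rho(p)+\rho(1-p)}2,\qquad \rho(p)\le\frac{1-p}2,\qquad \rho(p)=\frac13+O(p).
\end{equation}

The next lemma compares a walk with slowly varying steps to a homogeneous one. Telescoping against $U_p$ is an idea also used by Keener \cite{Keener}.

\begin{lemma}\label{bracket}
Let $0<\Delta\le v^2$. There are functions $\underline\Psi\le\overline\Psi$ on $[0,1]$, depending only on $p$ and $\Delta$, each of total variation at most $Cv$, such that $\int_0^1(\overline\Psi-\underline\Psi)\le Cv\sqrt\Delta$ and the following holds. Suppose $q_j,\hat p_j\in[p-\Delta,p+\Delta]$ for all $j\ge0$. Let $r(y)$ be the expected undershoot of the walk $X$ from $y$ with independent steps $\mathrm{Bernoulli}(q_j)-\hat p_j$, $j\ge1$. Then
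\[
\underline\Psi(y)\le q_0(1-\hat p_0-y)^+(y+r(y))\le\overline\Psi(y),\qquad 0\le y\le1 .
\]
In particular, $\underline\Psi\le\Psi_p\le\overline\Psi$.
\end{lemma}

\begin{proof}
Let $M=\lceil v/\Delta\rceil$. Using common uniform variables, couple $X$ with walks $X^-\le X\le X^+$ from $y$ whose steps are $\mathrm{Bernoulli}(p\pm\Delta)-(p\mp\Delta)$. Let $\sigma$ and $\sigma^\pm$ be the first times these walks are negative. The total absolute drift up to time $M$ is at most $2\Delta M\le1$. So for $y\le1$ and $j\le M$, \eqref{surv} bounds each probability of surviving to time $j$ by $C(1+jv)^{-1/2}$. Moreover,
\begin{equation}\label{sumM}
\Delta\sum_{j<M}(1+jv)^{-1/2}\le C\sqrt\Delta,\qquad (1+Mv)^{-1/2}\le\sqrt\Delta/v .
\end{equation}
Optional stopping gives $\E[X_M;\sigma>M]=y+\E[-X_\sigma;\sigma\le M]+O(\sqrt\Delta)$. Undershoots are at most $2p$, and $0\le U_p(x)-x\le p$ for $x\ge0$. Hence
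\[
y+r(y)=\E[U_p(X_M);\sigma>M]+O\big(\sqrt\Delta/(1-p)\big).
\]
The last expectation lies between $U^-(y)$ and $U^+(y)$, where $U^\pm(y)=\E[U_p(X^\pm_M);\sigma^\pm>M]$. These two functions are nondecreasing, and are bounded by $C$ on $[0,1]$ by optional stopping.

From a point $x\ge0$, one step of $X^+$ increases the mean of $U_p$ by at most
\[
\varepsilon(x)=2\Delta+\sum_{k=0}^1\{U_p(x+k-p+\Delta)-U_p(x+k-p)\}.
\]
Since $U_p$ is monotone and $|U_p(x)-x^+|\le1$, the integral of $\varepsilon$ over any unit interval is at most $C\Delta$. Telescoping gives
\[
0\le U^+(y)-U_p(y)\le\sum_{j<M}\E[\varepsilon(X_j^+);\sigma^+>j].
\]
Enlarge each survival event to the one for the starting point $1$, and then integrate over $y\in[0,1]$. By \eqref{sumM}, $\int_0^1(U^+-U_p)\le C\sqrt\Delta$. The same argument gives $\int_0^1(U_p-U^-)\le C\sqrt\Delta$. We can now take as the two functions
\[
p(1-p-y)^+\big\{U^\pm(y)\pm C\sqrt\Delta/(1-p)\big\}\pm C\Delta .
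\]
They have the stated properties because $\sqrt\Delta\le v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pc}]
Symmetry follows from \eqref{rho}. Let $\Delta=|p-p'|$. If $\Delta\le v^2$, then $\Psi_p$ and $\Psi_{p'}$ lie between the same two functions of Lemma \ref{bracket}, so $|\rho(p)-\rho(p')|\le C\sqrt\Delta$. Otherwise $p$ and $p'$ are within $3\sqrt\Delta$ of the same endpoint of $[0,1]$, and the same bound follows from \eqref{rho}.

Since $H_p\le p$, we have $c(p)\le(1+p)/6$. If $1/p$ is an integer, then $H_p=p$ and equality holds. For the lower bound, put $x=\sqrt{1-p}-(1-p)$. As $P(H_p=p)\ge1-p$,
\[
\E H_p^2-2x\E H_p=\E(H_p-x)^2-x^2\ge(1-p)(p-x)^2-x^2=0 .
\]
Thus $c(p)\ge(1-2p)/6+x$, which is the stated bound. Finally, $x\ge p/3$ for $p\le3/4$.
\end{proof}

\section*{Appendix C: Proofs of Theorem \ref{main} and Corollary \ref{cor}}

Write $e(x)=\exp(2\pi\sqrt{-1}\,x)$, and let $\|x\|$ be the distance from $x$ to the nearest integer. We use two classical inequalities. The Koksma and Erd\H os--Tur\'an inequalities \cite{KN} give, for $\Psi$ of total variation $\mathrm{TV}(\Psi)$ on $[0,1]$ and any integer $J\ge1$,
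\begin{equation}\label{ET}
\Big|\sum_{i=1}^k\Psi(\{x_i\})-k\int_0^1\Psi\Big|\le C\,\mathrm{TV}(\Psi)\Big(\frac kJ+\sum_{j\le J}\frac1j\Big|\sum_{i=1}^ke(jx_i)\Big|\Big).
\end{equation}
The Kusmin--Landau inequality \cite{GK} gives $|\sum_i e(x_i)|\le C/\eta$ if the differences $x_{i+1}-x_i$ are monotone and lie in $[\nu+\eta,\nu+1-\eta]$ for some integer $\nu$. The ordering of the risks supplies this monotonicity.

\begin{lemma}\label{avg}
Let $\mathcal D(m)=\sup_{a>0}\max_k\big|\sum_{i\le k}\{\psi_i^++\psi_i^--v_ic(\pi_i)\}\big|$. Then $\E[\mathcal D(N);|S_n|\le\ell]\le CT^{3/4}$.
\end{lemma}

\begin{proof}
We compare $\psi_i^+$ with $v_i\rho(\pi_i)/2$, using only that the risks are monotone in one direction or the other. The same argument then compares $\psi_i^-$ with $v_i\rho(1-\pi_i)/2$, and \eqref{rho} combines the two.

Fix an integer $b$ with $1\le b\le\ell+1$. By \eqref{llt}, $P(N=m)\le CT^{-1/2}e^{-b}$ when $b-1\le|s_m|\le b$. So it suffices to show that the operation
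\[
\mathrm{Av}=T^{-1/2}\sum_{m:\,|s_m|\le\min(b,\ell)},
\]
applied to the error, gives at most $Cb^CT^{3/4}$.

\emph{Blocks.} Let $\Delta=C_0b/\sqrt T$, with $C_0$ a large constant. Divide $(0,1)$ into $\lceil\sqrt T\rceil$ equal cells. The indices whose risks lie in one cell form a block $\cB$ of consecutive indices. Write $p$ for the centre of the cell, $v=p(1-p)$ and $T_\cB=\sum_{i\in\cB}v_i$. On this block, $\pi_i$, $\hp_i$ and $q_i$ are within $\Delta$ of $p$. Call the block \emph{regular} if $v\ge\sqrt\Delta$. Merge the others into a \emph{low} block, where $\pi_i\le C\sqrt\Delta$, and a \emph{high} block, where $1-\pi_i\le C\sqrt\Delta$.

Let $L_i$ be the sum of $v_j$ over the indices $j<i$ in the block of $i$. By \eqref{surv} and \eqref{tilt}, the walk defining $r_i$ survives to the edge of the block with probability at most $Cb^2(1+L_i)^{-1/2}$. We may therefore redefine that walk beyond the edge as we please. The total change in the $\psi_i^+$ is at most
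\[
Cb^2\sum_iv_i(1+L_i)^{-1/2}\le Cb^2\sum_\cB\sqrt{T_\cB}\le Cb^2T^{3/4}.
\]
In a regular block we continue the walk with steps $\mathrm{Bernoulli}(p)-p$. In the other two blocks we stop it at the edge.

\emph{The low and high blocks.} Note that $y_{i+1}=\{y_i+\hp_i\}$. In the low block, $\psi_i^+=\hp_iy_i(1-y_i)+O(v_i\sqrt\Delta)$. Its partial sums are Riemann sums, of mesh $O(\sqrt\Delta)$, for a periodic Lipschitz function with mean $1/6$. They equal $\sum v_i/6+O(1+T\sqrt\Delta)$, while $\rho(\pi_i)/2=1/6+O(\sqrt\Delta)$.

In the high block, $\psi_i^+\le C\sqrt\Delta$, and $\psi_i^+=0$ unless $y_i<1-\hp_i$. Here $y_i$ moves backwards round the unit circle by steps $1-\hp_i$. So that inequality holds for at most $1+\sum(1-\hp_i)\le CT$ indices. Also $\rho(\pi_i)\le C\sqrt\Delta$. Each of the two blocks thus contributes an error at most $CT\sqrt\Delta\le CbT^{3/4}$.

\emph{Regular blocks.} Here $v_i\rho(\pi_i)=v\rho(p)+O(v\sqrt\Delta)$, by the continuity bound in the proof of Proposition \ref{pc}. Apply \eqref{ET} to the two functions of Lemma \ref{bracket}, with $J=\lfloor T^{1/4}\rfloor$. The error of any partial sum within $\cB$ is at most
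\[
C\Big(T_\cB\sqrt\Delta+\frac{T_\cB}J+\sum_{j\le J}\frac{v\,\Sigma_{\cB,j}}{j}\Big),\qquad
\Sigma_{\cB,j}=\max_{I\subset\cB}\Big|\sum_{i\in I}e(j\hP_{i-1})\Big|,
\]
where $I$ ranges over intervals. This bound does not involve $a$. Its first two terms sum over the blocks to $O(bT^{3/4})$.

Call $(\cB,j)$ \emph{resonant} if $|p-\nu/j|\le2\Delta$ for some integer $\nu$. If it is not resonant, the Kusmin--Landau inequality gives $\Sigma_{\cB,j}\le C/\|jp\|$. The centres $p$ lie on a grid of spacing about $T^{-1/2}$, so for each $j$ these bounds sum over $\cB$ to $O(\sqrt T\ell)$. The non-resonant pairs thus contribute $O(\sqrt T\ell^2)$.

For a resonant pair, $j\Delta$ is small. Given $\eta>0$, apply the Kusmin--Landau inequality on the two intervals of indices where $\hp_i-\nu/j\ge\eta$ and $\hp_i-\nu/j\le-\eta$. This gives
\[
\Sigma_{\cB,j}\le\#\{i\in\cB:|\hp_i-\nu/j|<\eta\}+C/(j\eta).
\]
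When $m$ increases by one, $\hp_i$ increases by $v_i/T$. Each $i$ is therefore counted for at most $1+C\eta T/v$ values of $m$. Taking $\eta=v(jT_\cB\sqrt T)^{-1/2}$, we obtain
\[
\mathrm{Av}(v\,\Sigma_{\cB,j})\le C\Big(\frac{T_\cB}{\sqrt T}+\frac{T_\cB\sqrt T\,\eta}{v}+\frac{bv}{j\eta}\Big)
\le C\frac{T_\cB}{\sqrt T}+Cb\,T^{1/4}\sqrt{\frac{T_\cB}{j}}.
\]
The first term contributes $O(\sqrt T\ell)$ in total. For the second, write $\nu/j$ in lowest terms as $\nu_0/j_0$, and sum $j^{-3/2}$ over the multiples $j$ of $j_0$. The contribution is at most
\[
CbT^{1/4}\sum j_0^{-3/2}\sqrt{T_\cB}\le CbT^{1/4}\Big(\sum j_0^{-3}\Big)^{1/2}\Big(\sum T_\cB\Big)^{1/2}.
\]
Each sum here runs over the pairs $(\cB,\nu_0/j_0)$ with $j_0\le J$ and $|p-\nu_0/j_0|\le2\Delta$. Distinct fractions with denominators at most $J$ differ by at least $T^{-1/2}$. So each block occurs in $O(b)$ pairs, and so does each fraction. There are at most $j_0+1$ fractions with denominator $j_0$. The two sums are therefore $O(b)$ and $O(bT)$, and the contribution is $O(b^2T^{3/4})$.
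\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{gb}, $g(\cdot,a)$ is bounded and Lipschitz, uniformly in $a$. Summation by parts gives
\[
T^{-3/2}\sum_ig(t_i,a)(\psi_i^++\psi_i^-)=T^{-1/2}\kappa(a)G'(a)+O\big(T^{-3/2}(1+\mathcal D(m))\big).
\]
Proposition \ref{cond} and Lemma \ref{avg} now handle the event $|S_n|\le\ell$. The case $a=0$ follows by right continuity. On the complementary event the supremum is $O(1+|S_n|)$, and its contribution is negligible by Bernstein's bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $w(s)=1-G(a_\alpha(s))$. This function is even, and $\int w\phi=\alpha$. It has three kinks, and away from them $|w'|+|w''|\le C(1+s^2)$. So $(w\phi)'$ and $w\phi'''$ have bounded variation, uniformly in $\alpha$. On a grid of mesh $T^{-1/2}$, the Riemann sums of $w\phi$ and $w\phi'''$ therefore have errors $O(T^{-1})$ and $O(T^{-1/2})$. Since $\int w\phi'''=0$, summing \eqref{llt} over $|s_m|\le\ell$ gives
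\begin{equation}\label{w}
\E w(S_n)=\alpha+\tO(T^{-1}).
\end{equation}
Next, $a_\alpha(s)$ is even and is monotone in $|s|$. By \eqref{gb}, the functions $\kappa(a)G'(a)$ and $aG'(a)$ have bounded variation. The Berry--Esseen theorem, with truncation at $|S_n|=\ell$ in the second expectation, gives
\begin{equation}\label{odd}
\E(\kappa G')(a_\alpha(S_n))=\Lambda_\alpha+O(T^{-1/2}),\qquad \E[S_n\,a_\alpha(S_n)G'(a_\alpha(S_n))]=\tO(T^{-1/2}),
\end{equation}
the second integrand being odd in $S_n$.

As $\widetilde G$ is continuous in $a$, Theorem \ref{main} also holds for $P(B^*<a\mid S_n)$. With \eqref{w} and \eqref{odd}, this proves (a). For (b), drop the nonnegative terms $\psi_i^\pm$ in Proposition \ref{cond}, take limits from the left in $a$, and use \eqref{w} and \eqref{odd} again.

For (c), condition on $S_n$. Let $F$ be the conditional distribution function of $B^*$, and let $\varepsilon$ be the supremum in Theorem \ref{main}. The jumps of $F$ are at most $2\varepsilon$. So $F(B^*)$ is within Kolmogorov distance $2\varepsilon$ of the uniform law, and $\widetilde G(B^*\mid S_n)$ is within $3\varepsilon$. For $|S_n|\le\ell$, Taylor's formula and \eqref{gb} give $G(\widetilde B)=\widetilde G(B^*\mid S_n)+\tO(T^{-1})$. This proves the first claim. Since $\tilde p_F\le\alpha$ exactly when $\tilde p_B\le w(S_n)$, the second follows from \eqref{w}.
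\end{proof}

\section*{Appendix D: Proof of Theorem \ref{sharp}}

Constants may now depend on $\alpha$. The rejection boundary for the count $\sum_{j\le i}Y_j$ moves with $N$. We choose the risks so that, for a range of values of $N$, the lower boundaries are all tangent to lines of slope $1/2$ in the same position relative to the lattice.

\emph{Construction.} Write $a(s)=a_\alpha(s)$. It is positive on an interval $(-s_\alpha,s_\alpha)$ and smooth on $(0,s_\alpha)$. Since $G'(0+)=0$, we have $a'(s)\to-\infty$ as $s\uparrow s_\alpha$, so $a''<0$ somewhere. Choose a short closed interval $I\subset(0,s_\alpha)$ on which $a''<0$, and $\lambda\in\frac12\mathbb Z$, such that $t(s)=a'(s)+\lambda\in(0,1)$ on $I$. Put
\[
h(t)=\max_{s\in I}\{a(s)+\lambda s-ts\},\qquad 0\le t\le1 .
\]
Then $h$ is convex and $h'$ is Lipschitz. It is smooth on $t(I)$ and linear on either side of $t(I)$. For $s\in I$,
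\begin{equation}\label{leg}
h'(t(s))=-s,\qquad h''(t(s))=1/|a''(s)|,\qquad h(t(s))+s\,t(s)=a(s)+\lambda s .
\end{equation}

Let $n_0=n-24$ and $\pi_{12+j}=\frac12+h'(j/n_0)/(2\sqrt{n_0})$ for $1\le j\le n_0$. Let the first six risks equal $(1-\cos\omega)/2$ and the next six equal $(1-\sin\omega)/2$, where $0<\omega<\pi/4$. Put $\pi_{n+1-i}=1-\pi_i$ for $i\le12$.

The first twelve risks have total variance $3/2$ and sum $u=6-3(\cos\omega+\sin\omega)$. We use $u\in[1.8,2.8]$ as the parameter. For large $n$ the risks are ordered, and $T=n_0/4+O(1)$. Neither $T$ nor $\sum_i\pi_i$ depends on $u$. For $13\le i\le n-12$, neither do $t_i$, $\hp_i$ and $x_i=\hP_{i-1}-u$. For $|s|\le s_\alpha$ and these $i$,
\begin{equation}\label{phase}
x_i=\tfrac12(i-13)+\sqrt T\{h(t_i)-h(0)+st_i\}+O(T^{-1/2}).
\end{equation}

Let $F(u)$ be the size of the test. It suffices to show that $\widehat F=\int_{1.8}^{2.8}F(u)e(-2u)\,du$ satisfies $\liminf T^{3/4}|\widehat F|>0$, because $|\widehat F|\le\sup F-\inf F$.

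\emph{Reduction to an exponential sum.} Put $\omega_m=T^{-1/2}\phi(s_m)$, $A_m=\sqrt T\,a(s_m)$ and $g_{im}=g(t_i,a(s_m))$. Sums over $m$ run over $|s_m|<s_\alpha$. For almost every $u$, the equality $|D_i|=A_m$ is impossible when $12\le i\le n-12$. At the other indices it requires $A_m\le12$, and then $P(B^*\le a(s_m)\mid N=m)=\tO(T^{-1})$. So Proposition \ref{cond}, \eqref{llt}, \eqref{w} and \eqref{odd} give, for almost every $u$,
\[
F(u)=\alpha-T^{-3/2}\sum_m\omega_m\sum_ig_{im}(\psi_i^++\psi_i^-)+\tO(T^{-1}).
\]
By \eqref{gb}, the indices within $2T^{3/4}$ of either end are negligible. For any other $i$, the values of $\hp_j$ and $q_j$ at the preceding $T^{3/4}$ indices are within $\Delta=CT^{-3/4}$ of $\hp_i$. By \eqref{surv}, the backward walk survives that long with probability $O(T^{-3/8})$. As $u$ varies, $y_i$ runs once round the unit circle. Lemma \ref{bracket} with $p=\hp_i$ therefore gives
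\[
\int|\psi_i^+-\Psi_{\hp_i}(y_i)|\,du=O(T^{-3/8}),
\]
and likewise for $\psi_i^-$. With $\beta(p)=\int_0^1\Psi_p(y)e(-2y)\,dy$, it follows that
\[
\widehat F=-T^{-3/2}\sum_m\omega_m\sum_ig_{im}e(2x_i)\big\{\beta(\hp_i)e(2A_m)+\overline{\beta(1-\hp_i)}\,e(-2A_m)\big\}+O(T^{-7/8}).
\]
Since $\Psi_{1/2}(y)=\frac14(\frac12-y)^+$, the number $\beta_0=\beta(1/2)$ has modulus $1/(32\pi)$.

We next replace both values of $\beta$ by $\beta_0$. By Lemma \ref{bracket}, $\beta$ is H\"older continuous of order $1/2$ near $1/2$. Thus $g_{im}\{\beta(\hp_i)-\beta_0\}=O(T^{-1/4})$, and this quantity varies by $O(T^{-3/8})$ over a run of $T^{3/4}$ consecutive indices. Freezing it on each of the $O(T^{1/4})$ runs changes the sum over $i$ by $O(T^{5/8})$.

On one run, the Kusmin--Landau inequality gives $\sum e(2x_i)=O(T^{5/8})$, unless $|\hp_i-\frac12|<T^{-5/8}$ somewhere in the run. This exception occurs for $O(T^{3/8})$ values of $m$, which have total weight $O(T^{-1/8})$. For these we use the trivial bound $T^{3/4}$. The $\omega_m$-weighted mean modulus of the sum over a run is therefore $O(T^{5/8})$. The same argument applies to $\beta(1-\hp_i)$, so the replacement changes $\widehat F$ by $O(T^{-7/8})$.

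By \eqref{phase}, the remaining sum over $i$ is a Riemann sum. It equals $4T\,e(-2\sqrt Th(0))\,\mathcal J(s_m)+O(\sqrt T)$, where
\[
\mathcal J(s)=\int_0^1g(t,a(s))\,e\big(2\sqrt T\{h(t)+st\}\big)\,dt .
\]
Hence
\begin{equation}\label{Fhat}
|\widehat F|=4T^{-1/2}\Big|\sum_m\omega_m\mathcal J(s_m)\{\beta_0e(2A_m)+\overline{\beta_0}\,e(-2A_m)\}\Big|+O(T^{-7/8}).
\end{equation}

\emph{Stationary phase.} Fix a small $\varepsilon>0$. If $s$ is at distance at least $\varepsilon$ from $I$, the first derivative test gives $\mathcal J(s)=O_\varepsilon(T^{-1/2})$. For every $s$, the second derivative test on $t(I)$ and the first derivative test on the two linear pieces give
\[
|\mathcal J(s)|\le CT^{-1/4}+C\min\{1,T^{-1/2}/\operatorname{dist}(s,\partial I)\}.
\]
So the $s_m$ within $\varepsilon$ of $\partial I$ contribute $O(\varepsilon T^{-1/4})+\tO(T^{-1/2})$ to the sum in \eqref{Fhat}. For the remaining $s\in I$, stationary phase and \eqref{leg} give
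\[
\mathcal J(s)=T^{-1/4}\theta(s)\,e\big(\tfrac18+2\sqrt T\{a(s)+\lambda s\}\big)+O_\varepsilon(T^{-1/2}),\qquad
\theta(s)=g(t(s),a(s))\sqrt{|a''(s)|/2}>0 .
\]
Since $2\lambda$ is an integer, $e(2\sqrt T\lambda s_m)=e(2\lambda(m-\sum_i\pi_i))$ does not depend on $m$. In the terms of \eqref{Fhat} containing $e(-2A_m)$, the phase is therefore constant.

In the terms containing $e(2A_m)$, the phase is $4\sqrt T\,a(s_m)$ plus a constant. Its second derivative in $m$ has exact order $T^{-1/2}$ over a range of $O(\sqrt T)$ integers. Van der Corput's inequality \cite{GK} bounds an exponential sum of length $L$, with second derivative of exact order $\mu$, by $O(L\mu^{1/2}+\mu^{-1/2})$. Here this is $O(T^{1/4})$. By partial summation, these terms contribute $O_\varepsilon(T^{-1/2})$ to the sum in \eqref{Fhat}.

Letting $n\to\infty$ and then $\varepsilon\to0$, we conclude that
\[
T^{3/4}|\widehat F|\longrightarrow\frac1{8\pi}\int_I\theta(s)\phi(s)\,ds>0 .\qquad\square
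\]

\end{document}
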